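\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\fix}{fix}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}

\begin{document}

\title{Knotted 3-balls from a count of triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Budney and Gabai that $S^1\times B^3$ and $S^1\times S^3$ have infinitely many linearly independent mapping classes modulo those supported in a 4-ball, and hence that there are knotted 3-balls in $S^4$. The invariant is a signed count of the triples of points on a circle $S^1\times\{p\}$ whose images again lie on such a circle. For suitable barbell diffeomorphisms this count is a product of three intersection numbers, each equal to $\pm1$. The proof uses only elementary differential topology. It applies also to topological isotopy and in higher dimensions.
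\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper gives an elementary proof that there are knotted 3-balls in the 4-sphere. A smooth 3-ball bounded by the unknot $U\subset S^4$ is \emph{knotted} if no isotopy fixing $U$ carries it to the standard one. The exterior of $U$ is $S^1\times B^3$, so diffeomorphisms of that manifold are the natural source of examples.

We write $\Diff(M\fix\partial)$ for the group of diffeomorphisms of $M$ that are the identity near the boundary, and $\Diff_0(M)$, $\Homeo_0(M)$ for the diffeomorphisms and homeomorphisms homotopic to the identity. We regard $\Diff(B^4\fix\partial)$ as the subgroup supported in a fixed interior 4-ball. By the disc theorem its image in $\pi_0$ is normal and independent of the ball.

The main result of Budney and Gabai \cite[Theorem 3.15]{BG1} is that each of the groups
$$\pi_0\big(\Diff(S^1\times B^3\fix\partial)/\Diff(B^4\fix\partial)\big),\qquad
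\pi_0\big(\Diff_0(S^1\times S^3)/\Diff(B^4\fix\partial)\big)$$
contains an infinite linearly independent set. We reprove this, as Theorem \ref{main}, with one explicit family $f_4,f_5,\dots$ that serves for both groups. The $f_k$ are barbell diffeomorphisms in the sense of \cite{BG1}. They are chosen to make the calculation short, and they replace the family $\delta_k$ used there.

Here is the idea. Given $f\in\Diff_0(S^1\times S^3)$, project the circles $f(S^1\times\{p\})$ to $S^3$. This is a 3-parameter family of closed curves in a 3-manifold, so one expects isolated triple points. A triple point is labelled by the distances travelled around $S^1$ between its three branches. For suitable labels the branches cannot collide, and the label cannot change during an isotopy because $f$ stays injective. The signed number of triple points with such a label is therefore an isotopy invariant. For $f_k$ the relevant triple points are the solutions of three equations, which a linear homotopy uncouples. One equation then expresses the basic homological property of the barbell map. Each of the other two says that a path from one end of the barbell to the other crosses the bar.

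The paper is arranged as follows. In \S\ref{triple} we define the invariants $N_k$. In \S\ref{barbell} we construct the $f_k$, and in \S\ref{count} we count their triple points and finish the proof. Knotted balls and spheres are deduced in \S\ref{balls}, and \S\ref{more} treats higher dimensions. We assume only Sard's theorem, general position, oriented intersection numbers, isotopy extension, and the uniqueness of discs and tubular neighborhoods \cite{Hi}.

The proof in \cite{BG1} turns a diffeomorphism into an element of $\pi_2\Emb(I,S^1\times B^3)$ and detects it by an invariant $W_3$ coming from embedding calculus. This invariant lies in a quotient of $\pi_5$ of a compactified configuration space, and it is evaluated by a calculus of 2-parameter families of arcs. To reach $S^1\times S^3$ that proof also needs generators of $\pi_1\Emb(S^1,S^1\times S^3)$, and the vanishing of $W_3$ on the diffeomorphisms they induce. In \cite{BG2} the same authors evaluate $W_3$ directly by linking numbers, and they use intersection theory to extend their result on $S^1\times B^n$ to homeomorphisms. Lin, Xie and Zhang \cite{LXZ} generalize $W_3$ by a spectral sequence and take the calculation of \cite{BG1} as input. Watanabe \cite{Wa} gave an independent proof for $S^1\times B^3$, using a twisted Kontsevich class of framed bundles and a formula for its value on graph surgeries. Kim, Nahm and Tatsuoka \cite{KNT} have short proofs of knottedness for handlebodies of positive genus. The argument below needs no embedding spaces, homotopy groups of configuration spaces, framings or propagators. Its invariants are integers, subject to no relations, and they are defined on $S^1\times S^3$ from the start.

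Several ingredients are borrowed. The barbell map, its description by pushing a ball around a sphere, its effect on homology, and the squeezing argument of Lemma \ref{additive} are due to Budney and Gabai \cite[\S\S3, 5]{BG1}, \cite[\S2]{BG2}. So is the plan of testing a diffeomorphism on triples of points along a family of curves. We prove what we use. The definition of $N_k$ was suggested by the equivariant triple intersections of \cite{Wa}, which go back to March\'e and Lescop. Counts of collinear points, and of triple crossings with homological labels, are familiar in knot theory \cite{BCSS}, \cite{Fi}. Sorting solutions by their behavior in a covering space is the basic device of Nielsen theory.

\section{Triple points of circles in $S^1\times S^3$}\label{triple}

In this section we define the invariants and establish their three formal properties. Let $S^1=\BR/\BZ$, $S^3=\BR^3\cup\{\infty\}$ and $X=S^1\times S^3$. The circles $S^1\times\{p\}$ are called \emph{fibers}. Let $B^3\subset\BR^3$ be the ball of radius $6$ about the origin, and put $\Delta_0=\{0\}\times B^3$ and $\Sigma_0=\{0\}\times S^3$. We extend elements of $\Diff(S^1\times B^3\fix\partial)$ to $X$ by the identity. The straight line homotopy in $\BR\times B^3$ shows that the extensions lie in $\Diff_0(X)$.

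\begin{convention}\label{signed}
Let $F,G:M\to Y$ be continuous maps between oriented manifolds of the same dimension, without boundary. A set $K$ of solutions of $F=G$ is \emph{isolated} if it is compact and is open in the set of all solutions. Its \emph{signed count} is the usual local intersection number of $(F,G)$ with the diagonal of $Y\times Y$. That is, choose a compact neighborhood of $K$ containing no other solution, make $(F,G)$ smooth and transverse to the diagonal by a small perturbation, and count with signs the solutions in that neighborhood. The count is additive and depends only on the maps near $K$. If $K\subset M\times[0,1]$ is an isolated set of solutions of a homotopy $F_\lambda=G_\lambda$, then its slices at $\lambda=0$ and $\lambda=1$ have the same count.
\end{convention}

\begin{definition}\label{triple def}
Let $f\in\Homeo_0(X)$ and let $(h,\phi):\BR\times S^3\to\BR\times S^3$ be a lift of $f$. Then $h(s+1,p)=h(s,p)+1$, and $h$ is unique up to adding an integer. Let
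$$C=\{(s_0,s_1,s_2)\in\BR^3 : s_0<s_1<s_2<s_0+1\}\big/\BZ(1,1,1)$$
be the space of cyclically ordered triples in $S^1$. A \emph{triple point} of $f$ is a solution $(s_0,s_1,s_2,p,q)\in C\times S^3\times S^3$ of
\begin{equation}\label{aligned}
\phi(s_i,p)=q,\qquad i=0,1,2.
\end{equation}
This is an equation between two maps from an oriented 9-manifold to $(S^3)^3$. The \emph{gaps} of a triple point are $g_i=h(s_i,p)-h(s_0,p)$ for $i=1,2$. For an integer $k\ge4$, the triple point has \emph{type $k$} if
\begin{equation}\label{type}
1<g_1<2\qquad\text{and}\qquad k<g_2<k+1.
\end{equation}
Define $N_k(f)\in\BZ$ to be the signed count of the triple points of type $k$.
\end{definition}

\begin{lemma}\label{invariant}
$N_k(f)$ is well defined and is unchanged by isotopy of $f$ through homeomorphisms.
\end{lemma}

\begin{proof}
Consider an isotopy parametrized by $[0,1]$, possibly constant. Let $\bar C$ be the compact space defined like $C$ with weak inequalities. Let $K\subset\bar C\times S^3\times S^3\times[0,1]$ be the compact set where \eqref{aligned} and the weak form of \eqref{type} hold.

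On the three faces $s_0=s_1$, $s_1=s_2$ and $s_2=s_0+1$ of $\bar C$ we have respectively $g_1=0$, $g_1=g_2$ and $g_2=1$. So $K$ misses these faces. At a point of $K$ the three points $(s_i,p)$ of $X$ are therefore distinct. Their images are distinct points of one fiber, so neither gap is an integer, and the inequalities \eqref{type} are strict. Thus $K$ is the set of all triple points of type $k$ that occur in the isotopy, and it is both compact and open in the solution set. Now apply Convention \ref{signed}.
\end{proof}

\begin{lemma}\label{additive}
The group $\pi_0\Diff(S^1\times B^3\fix\partial)$ is abelian, and each $N_k$ is a homomorphism on it.
\end{lemma}

\begin{proof}
Let $B',B''\subset B^3$ be disjoint round balls. Conjugating by affine contractions of $B^3$ isotopes any two elements to diffeomorphisms $f'$ and $f''$ supported in $S^1\times\inte B'$ and $S^1\times\inte B''$. These commute. A fiber that is fixed pointwise carries no triple point of type $k$. Hence the triple points of type $k$ of $f'f''$ are those of $f'$, which have $p\in B'$, together with those of $f''$, which have $p\in B''$. The equations near them are unchanged.
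\end{proof}

\begin{lemma}\label{vanish}
Let $Y$ be $S^3$ or $B^3$. If $f\in\Homeo_0(X)$ maps each of $S^1\times Y$ and $\{0\}\times Y$ onto itself, then $f$ has no triple point of type $k$ with $p\in Y$. In particular, $f(\Sigma_0)=\Sigma_0$ implies $N_k(f)=0$.
\end{lemma}

\begin{proof}
A lift of $f$ permutes the slabs $[i,i+1]\times Y$, $i\in\BZ$, and commutes with integer translation. So some lift preserves every slab. Taking $s_0\in[0,1)$ gives $s_2\in[0,2]$, and hence $g_2\le2$.
\end{proof}

In the next two sections we construct diffeomorphisms $f_k$ for which the matrix $N_l(f_k)$ is triangular with diagonal entries $\pm1$. This will give the theorem of Budney and Gabai in the following form.

\begin{theorem}\label{main}
The diffeomorphisms $f_4,f_5,\dots$ of Construction \ref{fk} form a basis of a free abelian subgroup of $\pi_0(\Diff(S^1\times B^3\fix\partial)/\Diff(B^4\fix\partial))$. Their extensions do the same in $\pi_0(\Diff_0(S^1\times S^3)/\Diff(B^4\fix\partial))$ and in $\pi_0\Homeo(S^1\times S^3)$.
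\end{theorem}

\section{Barbells with two crossings}\label{barbell}

In this section we construct $f_k$ from a 3-manifold $V$ immersed in $B^3$, a loop of diffeomorphisms of $V$, and a height function on $V$. Only the height function depends on $k$.

\begin{construction}\label{V}
Let $A_1,A_2\subset\BR^3$ be the closed shells with inner radius $1$ and outer radius $2$ centered at $(-3,0,0)$ and $(3,0,0)$. The solid cylinder of radius $\frac12$ about the first axis meets $A_1\cup A_2$ in four plugs. Let the \emph{bar} $T$ be the closed piece of the cylinder between the first plug and the last. It contains the two middle plugs $O_1\subset A_1$ and $O_2\subset A_2$, which we call the \emph{crossings}. See Figure \ref{picture}.

Form $V$ from the disjoint union of $A_1$, $T$ and $A_2$ by gluing along the two end discs of $T$ only. The inclusions define an immersion $j:V\to\inte B^3$, which we use to orient $V$. A point of $O_i$ has two preimages, one in the shell and one in the bar. Every other point has at most one. Write $\sigma_i:O_i\to A_i\subset V$ and $\tau_i:O_i\to T\subset V$ for the two lifts. The four sets $\sigma_i(O_i)$, $\tau_i(O_i)$ are pairwise disjoint. Identify $O_i$ with $D^2\times D^1$, the second factor running along the cylinder, so that
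\begin{equation}\label{walls}
\sigma_i(D^2\times\partial D^1)\subset\partial V
\qquad\text{and}\qquad
\tau_i(\partial D^2\times D^1)\subset\partial V.
\end{equation}
\end{construction}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\fill[gray!20,even odd rule] (-3,0) circle (2) (-3,0) circle (1);
\fill[gray!20,even odd rule] (3,0) circle (2) (3,0) circle (1);
\fill[gray!20] (-4.2,-.5) rectangle (4.2,.5);
\begin{scope}
\clip (-3,-.5) rectangle (3,.5);
\fill[gray!55,even odd rule] (-3,0) circle (2) (-3,0) circle (1);
\fill[gray!55,even odd rule] (3,0) circle (2) (3,0) circle (1);
\end{scope}
\draw (-3,0) circle (2) (-3,0) circle (1) (3,0) circle (2) (3,0) circle (1);
\draw (-3.87,.5)--(3.87,.5) (-3.87,-.5)--(3.87,-.5);
\node at (-3,1.5) {$A_1$}; \node at (3,1.5) {$A_2$}; \node at (0,0) {$T$};
\node at (-1.5,0) {$O_1$}; \node at (1.5,0) {$O_2$};
\end{tikzpicture}
\caption{\label{picture}A plane section of $j(V)$. The bar passes through each shell once and is attached to its inner sphere.}
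\end{figure}

Let $J=[0,\frac14]$. A \emph{cross arc} of $A_i$ is a properly embedded arc $e_i:D^1\to A_i\subset V$ that joins the two boundary spheres of $A_i$ and misses the attaching disc of $T$.

\begin{lemma}\label{loop}
There is a smooth family $\beta_t$, $t\in J$, of diffeomorphisms of $V$, supported in a compact subset of $\inte V$ and equal to $\id$ for $t$ near $\partial J$, with the following property. For any cross arcs $e_1$ and $e_2$, the square $(t,r)\mapsto\beta_t(e_2(r))$ has intersection number $\pm1$ with $e_1$.
\end{lemma}

\begin{proof}
Cap off the outer sphere of $A_2$ with a 3-ball $B$, obtaining an abstract manifold $\hat V$. Then $T\cup A_2\cup B$ is a ball attached to $A_1$ along a disc, so we can identify $\inte\hat V$ with $\BR^3\setminus\{0\}$. By the disc theorem we can take $B$ to be the round ball of radius $\frac12$ about a point $x_*$ of the unit sphere $S^2$.

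Choose a smooth map $\gamma:J\times[0,1]\to S^2$ of degree one that sends a neighborhood of the boundary to $x_*$. Choose a bump function $\rho$ on $\BR^3$ that equals $1$ near $\{|x|\le\frac12\}$ and is supported in $\{|x|\le\frac34\}$. For each $t$ let $G_{t,\lambda}$ be the flow, with time $\lambda$, of the vector field
$$\rho\big(x-\gamma(t,\lambda)\big)\,\partial_\lambda\gamma(t,\lambda).$$
It is supported in $\{\frac14\le|x|\le\frac74\}$, and near $B$ it is translation by $\gamma(t,\lambda)-x_*$. Hence $G_{t,1}$ is the identity near $B$. Let $\beta_t$ be its restriction to $V$.

The cube $(t,\lambda,r)\mapsto G_{t,\lambda}(e_2(r))$ in $\hat V$ misses the endpoints of $e_1$, so its boundary has intersection number zero with $e_1$. Four of its faces lie in $e_2$ and so miss $e_1$: these are $t=0$, $t=\frac14$, $\lambda=0$, and the face where $e_2(r)\in\partial\hat V$. The face where $e_2(r)\in\partial B$ is a translate of $\gamma$ by a vector of length $\frac12$. It has degree one about the origin and $e_1$ runs from $0$ to $\infty$, so it contributes $\pm1$. The remaining face, $\lambda=1$, is the square in the statement.
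\end{proof}

\begin{construction}\label{fk}
Fix $k\ge4$ and put $m=k+\frac12$. Choose a smooth function $\kappa:V\to\BR$ with
$$\kappa=0\ \text{ on }A_1\cup A_2,\qquad
\kappa=\tfrac32\ \text{ on }\tau_1(O_1),\qquad
\kappa=-m\ \text{ on }\tau_2(O_2).$$
Define $\iota:J\times V\to S^1\times B^3$ by $\iota(t,v)=(t+\kappa(v),\,j(v))$. This is an embedding, because over a crossing the shell occupies the arc $[0,\frac14]$ of the fiber and the bar occupies $[\frac12,\frac34]$. Call its image $\mathcal B$. Define $f_k\in\Diff(S^1\times B^3\fix\partial)$ to be the identity off $\mathcal B$, and on $\mathcal B$ set
$$f_k(\iota(t,v))=\iota(t,\beta_t(v)).$$
The lift of $f_k$ can be taken to have $h(s,p)=s+\delta(s,p)$, where the \emph{displacement} $\delta:X\to\BR$ vanishes off $\mathcal B$ and
\begin{equation}\label{displacement}
\delta(\iota(t,v))=\kappa(\beta_t(v))-\kappa(v).
\end{equation}
\end{construction}

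\begin{remark}
In the language of \cite{BG1}, $J\times V\cong S^2\times D^2\,\natural\, S^2\times D^2$ is the thickened barbell, $(t,v)\mapsto(t,\beta_t(v))$ is the barbell map, and $f_k$ is its implantation along $\iota$.
\end{remark}

\section{Counting the triple points of $f_k$}\label{count}

In this section we first locate the triple points and then count them. Large gaps can arise only from changing sheets at a crossing, and this leaves a single possibility.

\begin{lemma}\label{locate}
If $4\le l<k$, then $f_k$ has no triple point of type $l$. Its triple points of type $k$ are exactly the points $(t_0,\,t_1,\,t_2+\frac12,\,p,\,q)$ such that $p\in O_2$, $q\in O_1$, $0\le t_2<t_0<t_1\le\frac14$ and
\begin{equation}\label{system}
\beta_{t_0}\sigma_2(p)=\sigma_1(q),\qquad
\beta_{t_1}\sigma_2(p)=\tau_1(q),\qquad
\beta_{t_2}\tau_2(p)=\sigma_1(q).
\end{equation}
\end{lemma}

\begin{proof}
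Consider a triple point of type $l$, where $4\le l\le k$. Write $x_i=(s_i,p)\in X$ and $\eta_i=\delta(x_i)-\delta(x_0)$. For $i=1,2$ we have $g_i=\eta_i+(s_i-s_0)$ and $0<s_i-s_0<1$. Therefore
\begin{equation}\label{range}
0<\eta_1<2\qquad\text{and}\qquad 3\le l-1<\eta_2<l+1\le k+1.
\end{equation}
In particular some $x_i$ lies in $\mathcal B$, so $p\in j(V)$.

For each $i$ there are $v_i\in j^{-1}(p)$ and $w_i\in j^{-1}(q)$ with $\delta(x_i)=\kappa(w_i)-\kappa(v_i)$. Indeed, if $x_i\in\mathcal B$, write $x_i=\iota(t_i,v_i)$, put $w_i=\beta_{t_i}(v_i)$ and use \eqref{displacement}. Otherwise $x_i$ is fixed, so $q=p$, and we take $v_i=w_i$ to be any point of $j^{-1}(p)$. Thus
$$\eta_i=\big(\kappa(v_0)-\kappa(v_i)\big)+\big(\kappa(w_i)-\kappa(w_0)\big).$$
Since $j$ is at most two to one, the first bracket has at most one possible nonzero value $a$, taken when $v_i\ne v_0$. Likewise the second has at most one possible nonzero value $b$, taken when $w_i\ne w_0$. Both must occur, because $\eta_1$ and $\eta_2$ are distinct and nonzero. So $p$ and $q$ lie in crossings, and
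$$a,b\in\{\pm\tfrac32,\pm m\},\qquad \eta_1,\eta_2\in\{a,\,b,\,a+b\}.$$

The number $|a+b|$ is $0$ or at least $3$. So \eqref{range} shows that $\eta_1=\frac32$ and that this is one of $a,b$. As $\eta_2>3$, the other must be $m$. Then $a+b=k+2$ is too large to be $\eta_2$, so $\eta_2=m$, and \eqref{range} gives $l=k$. Moreover $p$ and $q$ lie in different crossings. Hence no $x_i$ is fixed, and all three lie in $\mathcal B$.

\vskip 6pt
\noindent\emph{Case 1: $(a,b)=(\frac32,m)$.} Here $v_1\ne v_0=v_2$. Along the fiber, $x_1$ is at distance at least $\frac14$ from $x_0$, and $x_2$ is at distance at most $\frac14$ from $x_0$. Since $s_2-s_0>s_1-s_0\ge\frac14$, we get $s_2-s_0\ge\frac34$. Then $g_2\ge m+\frac34>k+1$, so this case does not occur.

\vskip 6pt
\noindent\emph{Case 2: $(a,b)=(m,\frac32)$.} Here $p\in O_2$, $q\in O_1$ and
$$v_0=v_1=\sigma_2(p),\quad v_2=\tau_2(p),\qquad w_0=w_2=\sigma_1(q),\quad w_1=\tau_1(q).$$
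This gives \eqref{system}. Conversely, for any solution of \eqref{system} the points at heights $t_0$, $t_1$, $t_2+\frac12$ over $p$ are mapped into the fiber over $q$. They are cyclically ordered exactly when $t_0<t_1$. Their gaps are then $g_1=\frac32+t_1-t_0$ and $g_2=k+1+t_2-t_0$, so the type is $k$ exactly when $t_2<t_0$.
\end{proof}

\begin{proposition}\label{value}
$N_l(f_k)=0$ for $4\le l<k$, and $N_k(f_k)=\pm1$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{locate}. For the second, write $p=(u,r)$ and $q=(u',r')$ in the coordinates $D^2\times D^1$. For $\lambda\in[0,1]$ consider the system
\begin{equation}\label{homotopy}
\begin{aligned}
\beta_{t_0}\sigma_2(\lambda u,r)&=\sigma_1(\lambda u',r'),\\
\beta_{t_1}\sigma_2(\lambda u,r)&=\tau_1(u',\lambda r'),\\
\beta_{t_2}\tau_2(u,\lambda r)&=\sigma_1(\lambda u',r')
\end{aligned}
\end{equation}
on the compact 9-manifold $Q=\{0\le t_2\le t_0\le t_1\le\frac14\}\times O_2\times O_1$. At $\lambda=1$ this is \eqref{system}.

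\vskip 6pt
\noindent\emph{Step 1: No solution of \eqref{homotopy} lies in $\partial Q$.} Each equation says that $\beta_{t_i}$ carries some point to a different point. So $t_i\notin\partial J$, and neither point lies in $\partial V$. By \eqref{walls} this gives $r,r'\notin\partial D^1$ and $u,u'\notin\partial D^2$. If $t_0=t_1$, then the first two equations give one point two images. If $t_0=t_2$, then the first and third give one point two preimages. This proves Step 1.

Near the triple points of type $k$, the equations \eqref{aligned} are obtained from \eqref{system} by applying the orientation preserving local diffeomorphism $j$ to both sides. Hence $N_k(f_k)$ is the signed count of the solutions of \eqref{homotopy} in $\inte Q$ at $\lambda=1$. By Step 1 we may count at $\lambda=0$ instead.

\vskip 6pt
\noindent\emph{Step 2: The count at $\lambda=0$ is $\pm1$.} Put $e_i(r)=\sigma_i(0,r)$ and $d_i(u)=\tau_i(u,0)$. Then $e_i$ is a cross arc. Each disc $d_i$ is a cross section of the bar, so it separates $A_1$ from $A_2$ in $V$. The system becomes
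$$\text{(i) }\ \beta_{t_0}e_2(r)=e_1(r'),\qquad
\text{(ii) }\ \beta_{t_1}e_2(r)=d_1(u'),\qquad
\text{(iii) }\ d_2(u)=\beta_{t_2}^{-1}e_1(r').$$
In (iii) we have applied the orientation preserving map $\beta_{t_2}^{-1}$ to both sides, which changes no signs.

Equation (i) involves only $(t_0,r,r')$, and its signed count is $\pm1$ by Lemma \ref{loop}. Fix a solution of (i). Equation (ii), in the unknowns $(t_1,u')$, counts the intersections of $d_1$ with the path
$$t\mapsto\beta_te_2(r),\qquad t_0\le t\le\tfrac14.$$
Equation (iii), in the unknowns $(t_2,u)$, counts the intersections of $d_2$ with the path
$$t\mapsto\beta_t^{-1}e_1(r'),\qquad 0\le t\le t_0.$$
Both paths run from $e_1(r')\in A_1$ to $e_2(r)\in A_2$. So each of these two counts is $\pm1$, with a sign that does not depend on the solution of (i).

We may assume that all these intersections are transverse. Indeed, we were free to put the origins of the factors of $O_1$ and $O_2$ at any interior points. By Sard's theorem, a generic origin in the $D^2$ factor of $O_1$ makes (i) transverse, with finitely many solutions. Generic origins in the two $D^1$ factors then make $d_1$ and $d_2$ transverse to the finitely many paths. With the unknowns grouped as $(t_0,r,r')$, $(t_1,u')$, $(t_2,u)$, the Jacobian of (i)--(iii) is block triangular. Hence, up to one overall sign, the sign of a solution is the product of its three intersection signs. The total count is therefore $\pm$ the product of the three counts, which is $\pm1$.
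\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The $f_k$ commute up to isotopy by Lemma \ref{additive}. For a finitely supported integer sequence $\mathbf n=(n_4,n_5,\dots)$ put $f_{\mathbf n}=\prod_k f_k^{n_k}$. Suppose that $\mathbf n\ne0$, and let $l$ be the least index with $n_l\neq0$. Lemma \ref{additive} and Proposition \ref{value} give
\begin{equation}\label{nonzero}
N_l(f_{\mathbf n})=\pm n_l\ne0.
\end{equation}
By Lemmas \ref{invariant} and \ref{vanish}, $f_{\mathbf n}$ is not isotopic in $X$, even through homeomorphisms, to a map that preserves $\Sigma_0$. The fixed 4-ball may be taken disjoint from $\Sigma_0$. So $f_{\mathbf n}$ is nontrivial in all three groups.
\end{proof}

\begin{corollary}
The two quotient groups in Theorem \ref{main} are not finitely generated, and neither is $\pi_0(\Diff(S^1\times S^3)/\Diff(B^4\fix\partial))$.
\end{corollary}

\begin{proof}
In each of these groups the image of $\pi_0\Diff(S^1\times B^3\fix\partial)$ is abelian of infinite rank, so it suffices to show that this image has finite index. The classes in $\pi_0\Diff(X)$ that preserve orientation and act trivially on $\pi_1$ form a subgroup of index four. Homotopic circles in a 4-manifold are isotopic, so such a class has a representative fixing $S^1\times\{\infty\}$ pointwise. Let $R_s$ be rotation through $2\pi s$ about an axis of $\BR^3$. Since $\pi_1SO_3=\BZ/2$, after composing with $(s,p)\mapsto(s,R_sp)$ if necessary, the representative preserves the normal framing of this circle up to homotopy. By uniqueness of tubular neighborhoods it is then isotopic to an element of $\Diff(S^1\times B^3\fix\partial)$.
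\end{proof}

\section{Knotted 3-balls and 3-spheres}\label{balls}

In this section we show that the $f_{\mathbf n}$ carry $\Sigma_0$ and $\Delta_0$ to distinct knotted spheres and balls. The next lemma lets us allow isotopies that move the boundary.

\begin{lemma}\label{free}
Let $f^\lambda$, $\lambda\in[0,1]$, be an isotopy of homeomorphisms of $S^1\times B^3$, not required to fix the boundary. If $f^0\in\Diff(S^1\times B^3\fix\partial)$ and $f^1(\Delta_0)=\Delta_0$, then $N_k(f^0)=0$ for all $k$.
\end{lemma}

\begin{proof}
Let $S^2\times[0,1]\subset S^3$ be an exterior collar of $\partial B^3=S^2\times\{0\}$, with second coordinate $r$. Extend $f^\lambda$ to $X$ by $(z,r)\mapsto(f^{\lambda(1-r)}(z),r)$ for $z\in S^1\times S^2$, and by the identity beyond the collar. At $\lambda=0$ this is the usual extension, so $N_k(f^0)=N_k(f^1)$.

By Lemma \ref{vanish}, every triple point of $f^1$ of type $k$ has $p$ and $q$ in the open collar. There $f^1$ preserves $r$, so the $r$-component of each of the three equations \eqref{aligned} reads $r(p)=r(q)$. Perturb one of them to $r(p)=r(q)+\epsilon$. No solution remains, so $N_k(f^1)=0$.
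\end{proof}

Replacing the unknot $U\subset S^4$ by its circle bundle of normal directions produces $S^1\times B^3$, and $\Delta_0$ corresponds to the standard 3-ball bounded by $U$. Since $f_{\mathbf n}$ is the identity near the boundary, $f_{\mathbf n}(\Delta_0)$ also corresponds to a smooth 3-ball in $S^4$ bounded by $U$.

\begin{theorem}\label{knotted}
Let $\mathbf n\ne\mathbf n'$.

i) The homotopic non-separating 3-spheres $f_{\mathbf n}(\Sigma_0)$ and $f_{\mathbf n'}(\Sigma_0)$ are not isotopic in $S^1\times S^3$.

ii) The 3-balls $f_{\mathbf n}(\Delta_0)$ and $f_{\mathbf n'}(\Delta_0)$ are not properly isotopic in $S^1\times B^3$.

iii) The corresponding 3-balls in $S^4$ are not isotopic fixing $U$. In particular $f_{\mathbf n}(\Delta_0)$ is knotted whenever $\mathbf n\ne0$.
\end{theorem}

\begin{proof}
Put $f=f_{\mathbf n'}^{-1}f_{\mathbf n}$. It is isotopic to $f_{\mathbf n-\mathbf n'}$, so some $N_l(f)$ is nonzero by \eqref{nonzero}. An isotopy as in i) or ii) extends to an ambient isotopy $\Psi_\lambda$. Then $f_{\mathbf n'}^{-1}\Psi_\lambda f_{\mathbf n}$ is an isotopy from $f$ to a map preserving $\Sigma_0$ or $\Delta_0$. This contradicts Lemma \ref{vanish} or Lemma \ref{free} respectively. An isotopy as in iii) extends to a smooth ambient isotopy of $S^4$ fixing $U$. Through its action on normal directions this lifts to an ambient isotopy $\Psi_\lambda$ of $S^1\times B^3$, and Lemma \ref{free} gives the same contradiction.
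\end{proof}

\section{Higher dimensions and a question}\label{more}

In this section we add parameters. The result for $S^1\times B^n$ is again due to Budney and Gabai \cite{BG1}, \cite{BG2}; see also \cite{Wa}.

\begin{theorem}
For $n\ge3$, the group $\pi_{n-3}\Diff(S^1\times B^n\fix\partial)$ contains an infinite set whose image in $\pi_{n-3}\Homeo(S^1\times S^n)$ is linearly independent.
\end{theorem}

\begin{proof}
Let $n>3$ and $P=[0,1]^{n-3}$. Consider families of homeomorphisms of $S^1\times S^n$ that are indexed by $\xi\in P$ and equal $\id$ on $\partial P$. With $\xi$ as a further unknown, \eqref{aligned} consists of $3n$ equations in $3n$ unknowns. There is no triple point of type $k$ over $\partial P$. So the proof of Lemma \ref{invariant} defines a homotopy invariant $N_k$, and it is additive under concatenation of cubes.

Carry out Construction \ref{V} in $\BR^n$, so that $O_i=D^{n-1}\times D^1$. In the proof of Lemma \ref{loop} use a degree one map $\gamma:P\times J\times[0,1]\to S^{n-1}$. The additional faces of the cube lie in $e_2$. We obtain diffeomorphisms $\beta_{\xi,t}$, equal to $\id$ near $\partial(P\times J)$, such that $(\xi,t,r)\mapsto\beta_{\xi,t}e_2(r)$ has intersection number $\pm1$ with $e_1$. Construction \ref{fk} now gives a family $f_k$, and Lemma \ref{locate} holds for each $\xi$. The proof of Proposition \ref{value} applies on $P\times Q$, with $\xi$ included among the unknowns of equation (i). So $N_l(f_k)$ is again triangular with diagonal entries $\pm1$.
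\end{proof}

We have not compared the $N_k$ with the earlier invariants, and the proofs above do not require it.

\begin{question}
On $\pi_0\Diff(S^1\times B^3\fix\partial)$, is each $N_k$ a linear function of the invariant $W_3$ of \cite{BG1}, or of the theta invariant of \cite{Wa}?
\end{question}

\end{document}
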